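\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}\def\N{\mathbb{N}}
\def\Fc{\mathcal{F}}\def\Gc{\mathcal{G}}\def\Hc{\mathcal{H}}\def\Kc{\mathcal{K}}\def\Lc{\mathcal{L}}
\def\Ab{\mathbf{A}}\def\Db{\mathbf{D}}\def\Mb{\mathbf{M}}\def\Sbf{\mathbf{S}}\def\Zb{\mathbf{Z}}
\def\Ur{\mathrm{U}}\def\Er{\mathrm{E}}\def\Tr{\mathrm{T}}
\def\vr{\mathrm{v}}\def\zr{\mathrm{z}}\def\qr{\mathrm{q}}\def\Qr{\mathrm{Q}}
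\def\dM{\mathrm{d}_{\Mb}}
\def\vp{\varphi}\def\eps{\varepsilon}\def\x{\times}\def\1{\mathbf{1}}

\begin{document}

\title{Impulse control with Bayesian updates:\\ a short proof of the viscosity characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baradel, Bouchard and Dang characterized the value function of an impulse control problem with an unknown parameter as the unique viscosity solution of a quasi-variational equation. We give a short proof that needs no dynamic programming principle. The value function is identified directly with the limit of an explicit product formula and with the least superharmonic function, and both viscosity inequalities follow. We also show that the original statement needs a compatibility condition at the horizon. It is false without this condition, and its conclusion implies it. The theorem is thus proved in every case in which it is true.
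\end{abstract}

\section{Introduction}

We study a controller who acts on a diffusion through impulses whose duration and effect depend on an unknown parameter. She starts with a prior and revises it by Bayes' rule each time an impulse ends. The standard example is a trader who learns her market impact by sending orders, see \cite{BBDapp}. The model is due to Baradel, Bouchard and Dang \cite{BBD}, and Poissonian relatives are treated in \cite{Bar,BC}. The main theorem of \cite{BBD} states that, under a comparison principle, the value function $\vr$ is continuous and is the unique bounded viscosity solution of a quasi-variational equation.

The difficulty is that a control is adapted to the observations it generates, so that the set of controls varies irregularly with the initial data. The proof in \cite{BBD} obtains the sub-solution property from one half of the dynamic programming principle, by conditioning and shifting controls. It then introduces discrete time control problems, proves a full dynamic programming principle for them with semi-analytic functions and measurable families of almost optimal controls, and passes to a relaxed limit. Comparison finally identifies this limit with $\vr$.

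We avoid these steps by never relating controls that start from different points. Let $P_h$ be the semigroup of the diffusion stopped at the horizon $T$, let $I$ be the operator ``make one impulse if it pays'', and let $G$ be the expected terminal gain. Set
\[
w:=\lim_{n\to\infty}\uparrow\,(P_{T/2^n}I)^{2^n}G .
\]
Because the limit is increasing, $w$ is lower semicontinuous and superharmonic: neither waiting nor acting increases it on average. Every such function dominates $\vr$. On the other hand, a feedback rule earns each term of the sequence, up to $\eps$. Hence $\vr=w$ is the least superharmonic function, and this is known before any differential equation appears. Superharmonicity gives the super-solution property, and minimality gives the sub-solution property. The observation filtration plays almost no role, since we compute in two larger ones. Between impulses we reveal the parameter, which leaves an ordinary diffusion. At an impulse we reveal the whole Brownian path, which leaves the elementary Bayes formula.

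The ingredients have a history. For fully observed impulse control, the description of the value as a least superharmonic function is due to Christensen \cite{Chr}. The work closest in method is that of Belak, Christensen and Seifried \cite{BCS}, who link this description to viscosity solutions, under comparison, through the stochastic Perron method of Bayraktar and S\^irbu \cite{BS}. Our sub-solution argument is the local modification of that method, which goes back to Ishii \cite{Ish}. The product formula adapts the classical construction of the least excessive majorant \cite[Chapter 3]{Shi} and of Nisio's semigroup \cite{Nis}. Dyadic grids are also used in \cite{BBD}. Apart from basic stochastic calculus, we quote only von Neumann's selection theorem and the Crandall--Ishii lemma, once each. No result of \cite{BBD} is used.

One correction is unavoidable. As printed, the theorem of \cite{BBD} is false, see Example \ref{ex}. What is missing is the usual condition that an impulse at time $T$ is not profitable, as in \cite[(H4)]{EM}. We prove that, under the hypotheses of \cite{BBD}, the conclusion holds if and only if this condition does.

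Section \ref{s:model} sets up the model and Section \ref{s:main} states the theorem, which is proved in Section \ref{s:proof}. Section \ref{s:comp} proves the sufficient condition for comparison that is part of the statement.

\section{The impulse problem with an unknown parameter}\label{s:model}

Let $\Ur$ and $\Er$ be Polish spaces. Let $\Mb$ be a set of probability measures on $\Ur$ that is locally compact, hence Polish, for the weak topology, and let $\dM$ be a compatible metric. For $m\in\Mb$, equip $C([0,T],\R^d)\x\Ur\x\Er^{\N}$ with the product measure $\P_m$ under which the coordinates are a Brownian motion $W$, a parameter $\upsilon$ of law $m$, and i.i.d.\ noises $(\epsilon_i)_{i\ge0}$ of law $\P_\epsilon$. Let $\F^m=(\Fc^m_s)_{s\ge0}$ be the augmentation of $\sigma(W_{\cdot\wedge s},\upsilon,(\epsilon_i)_{i\ge 0})$. All $\sigma$-fields are completed. We set
\[
\Zb:=[0,T]\x\R^d,\qquad \Db:=\Zb\x\Mb,\qquad \Sbf:=\R_+\x\R^d\x\Mb .
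\]
Points of $\Sbf$ are written $y=(z,m)=(t,x,m)$, and sets such as $\{t\ge T\}$ are subsets of $\Sbf$. We write lsc and usc for lower and upper semicontinuous.

\subsection{The controlled dynamics}

The coefficients $\mu(t,x)\in\R^d$ and $\sigma(t,x)\in\R^{d\x d}$ are continuous, and Lipschitz in $x$ uniformly in $t$. A \emph{starting point} is a random variable $\zeta$ in $\R_+\x\R^d$ whose time component $\vartheta$ is an $\F^m$-stopping time, and which is $\Fc^m_\vartheta$-measurable. The \emph{free motion} $(Z^\zeta_s)_{s\ge\vartheta}$ stays at $\zeta$ if $\vartheta\ge T$. Otherwise $Z^\zeta_s=(s\wedge T,X_{s\wedge T})$, where $X$ starts from $\zeta$ and solves
\[
dX_s=\mu(s,X_s)ds+\sigma(s,X_s)dW_s .
\]
We use the following standard facts. The process $Z^\zeta$ is continuous, is $\sigma(\zeta,W)$-measurable, and has the flow property. The map $z\mapsto Z^z_{t+h}$ is continuous in probability. The operators
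\[
P_hf(z,m):=\E[f(Z^z_{t+h},m)],\qquad h\ge0,
\]
form a semigroup on bounded Borel functions on $\Sbf$. Finally,
\begin{equation}\label{markov}
\E_m[f(Z^\zeta_{\theta+h},\nu)\,|\,\Fc^m_\theta]=P_hf(Z^\zeta_\theta,\nu)
\end{equation}
for every finite stopping time $\theta\ge\vartheta$ and every $\Fc^m_\theta$-measurable $\nu$ with values in $\Mb$.

Actions belong to a non-empty compact set $\Ab\subset[0,T]\x\R^d$. The end time of an impulse and the new state are given by a Borel map
\[
\zr'=(\varpi,F):\Zb\x\Ab\x\Ur\x\Er\to[0,2T]\x\R^d,\qquad \varpi(t,\cdot)\ge t .
\]
Fix $(z,m)\in\Db$. A control $\phi=(\tau_i,\alpha_i)_{i\ge1}$ consists of finite $\F^m$-stopping times $\tau_i$ and $\Fc^m_{\tau_i}$-measurable actions $\alpha_i$. It generates starting points $\zeta_i$, with time components $\vartheta_i$, by $\zeta_0:=z$ and
\begin{equation}\label{dyn}
\xi_i:=Z^{\zeta_{i-1}}_{\tau_i},\qquad
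\zeta_i:=\begin{cases}\zr'(\xi_i,\alpha_i,\upsilon,\epsilon_i)&\text{if }\tau_i\le T,\\ \xi_i&\text{if }\tau_i>T,\end{cases}
\end{equation}
where we require $\tau_i\ge\vartheta_{i-1}$. Impulse $i$ is \emph{executed} if $\tau_i\le T$, and \emph{void} otherwise. During an executed impulse, the state is frozen on $[\tau_i,\vartheta_i)$ and then jumps to the \emph{outcome} $\zeta_i$. At all other times it follows the free motion. Let $\F^\phi$ be the filtration generated by the state and by the outcomes, each $\zeta_i$ being revealed at time $\vartheta_i$. Set also
\[
\Gc_i:=\sigma(W,\zeta_1,\dots,\zeta_i),\qquad i\ge0 .
\]
The control is \emph{admissible}, written $\phi\in\Phi^{z,m}$, if:
\begin{enumerate}[({A}1)]
\item $(\tau_i)_{i\ge1}$ is strictly increasing, and $\tau_N>T$ for some deterministic $N$;
\item each $\tau_i$ is an $\F^\phi$-stopping time, and $\alpha_i$ is $\Fc^\phi_{\tau_i}$-measurable;
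\item each $(\tau_i,\alpha_i)$ is $\Gc_{i-1}$-measurable.
\end{enumerate}

\begin{Remark}
This is the model of \cite{BBD}, with its tacit conventions written out. Condition (A3) says that a decision depends on the parameter and the noises only through earlier outcomes. It is used in \cite[proof of Proposition 2.1, Remark 4.1]{BBD} as a property of all admissible controls. It has to be listed: an impulse without delay reveals its own date, so (A2) alone would allow $\tau_1$ to be a function of $\upsilon$. Also, when $\tau_i=\vartheta_{i-1}$, the outcome $\zeta_{i-1}$ is observed first and impulse $i$ starts from it. For the range of $\varpi$, see Remark \ref{r:range}.
\end{Remark}

\subsection{Updating the prior}

We assume that $\zr'(z,a,u,\epsilon_1)$ has law $\qr(\cdot|z,a,u)\,d\Qr(\cdot|z,a)$, with $\qr$ jointly Borel and $\Qr(\cdot|z,a)$ $\sigma$-finite. Set
\[
\mathfrak M(m;z',z,a)(du):=\frac{\qr(z'|z,a,u)\,m(du)}{\int\qr(z'|z,a,u')\,m(du')},
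\]
or $m$ if the denominator is $0$ or $\infty$. As in \cite{BBD}, we assume that $\mathfrak M(\Mb;\cdot)\subset\Mb$. For a Borel function $f$ bounded from below, define on $\Db$
\[
\Kc^af(z,m):=\E_m\big[f\big(\zeta',\mathfrak M(m;\zeta',z,a)\big)\big],\quad \zeta':=\zr'(z,a,\upsilon,\epsilon_1),\qquad \Kc f:=\sup_{a\in\Ab}\Kc^af .
\]
The map $(y,a)\mapsto\Kc^af(y)$ is Borel. Given a control, set $M_0:=m$, and $M_i:=\mathfrak M(M_{i-1};\zeta_i,\xi_i,\alpha_i)$ if $\tau_i\le T$, $M_i:=M_{i-1}$ otherwise. Note that $M_i$ is $\Fc^m_{\vartheta_i}$-measurable.

\begin{Proposition}\label{p:bayes}
Let $\phi\in\Phi^{z,m}$. Then $M_i$ is the conditional law of $\upsilon$ given $\Gc_i$ and, for bounded Borel $f$,
\begin{equation}\label{jump}
\E_m[f(\zeta_i,M_i)\,|\,\Gc_{i-1}]=\Kc^{\alpha_i}f(\xi_i,M_{i-1})\1_{\{\tau_i\le T\}}+f(\xi_i,M_{i-1})\1_{\{\tau_i>T\}} .
\end{equation}
\end{Proposition}

\begin{proof}
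The first claim holds for $i=0$, since $\upsilon$ is independent of $W$. Assume it for $i-1$. By (A3) and \eqref{dyn}, $(\tau_i,\alpha_i,\xi_i)$ is $\Gc_{i-1}$-measurable, and $\Gc_{i-1}\subset\sigma(W,\upsilon,\epsilon_1,\dots,\epsilon_{i-1})$. So, given $\Gc_{i-1}$, the pair $(\upsilon,\epsilon_i)$ has law $M_{i-1}\otimes\P_\epsilon$. This gives \eqref{jump}. It also shows that, on $\{\tau_i\le T\}$, the pair $(\zeta_i,\upsilon)$ has conditional density $\qr(\cdot|\xi_i,\alpha_i,\cdot)$ with respect to $\Qr(\cdot|\xi_i,\alpha_i)\otimes M_{i-1}$. Conditioning further on $\zeta_i$ yields $M_i$, by Bayes' formula. On $\{\tau_i>T\}$, $\zeta_i=\xi_i$ brings no new information.
\end{proof}

\subsection{Gain and value function}

Let $g$ be a bounded Borel function on $\Sbf\x\Ur\x\Er$, and set
\[
G(z,m):=\E_m[g(z,m,\upsilon,\epsilon_0)] .
\]
This function is denoted by $\Kc_Tg$ in \cite{BBD}. With $N$ as in (A1), the problem ends at the point $\zeta_N$. Its time component $\Tr[\phi]:=\vartheta_N$ is the later of $T$ and the end of the last executed impulse. Let $M^\phi$ be the conditional law of $\upsilon$ given $\Fc^\phi_{\Tr[\phi]}$. The expected gain and the value function are
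\[
J(z,m;\phi):=\E_m[g(\zeta_N,M^\phi,\upsilon,\epsilon_0)],\qquad
\vr(z,m):=\sup_{\phi\in\Phi^{z,m}}J(z,m;\phi),
\]
and we set $\vr:=G$ on $\{t>T\}$.

By (A2), $M_N$ is measurable for $\Fc^\phi_{\Tr[\phi]}$, which is contained in $\Gc_N$. Proposition \ref{p:bayes} and the tower property give $M^\phi=M_N$. Since $\epsilon_0$ is independent of $\Gc_N\vee\sigma(\upsilon)$, conditioning on $\Gc_N$ then yields
\begin{equation}\label{gain}
J(z,m;\phi)=\E_m[G(\zeta_N,M_N)] .
\end{equation}

\section{Characterization of the value function}\label{s:main}

Let $\Lc\vp:=\partial_t\vp+\langle\mu,D_x\vp\rangle+\frac12{\rm Tr}[\sigma\sigma^\top D^2_x\vp]$. The equation is
\begin{align}
\min\{-\Lc\vp,\ \vp-\Kc\vp\}&=0\quad\text{on }\{t<T\},\label{pde}\\
\min\{\vp-G,\ \vp-\Kc\vp\}&=0\quad\text{on }\{t=T\}.\label{pdeT}
\end{align}
The notion of solution and the two hypotheses that follow are those of \cite{BBD}.

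\begin{Definition}\label{d:visc}
A bounded lsc function $U$ on $\Sbf$ is a \emph{super-solution} if, whenever $\vp\in C^{1,2,0}(\Db)$ and $U-\vp$ attains its minimum over $\Db$ at $y_0=(t_0,x_0,m_0)$, the number
\[
\min\{-\Lc\vp,\,U-\Kc U\}(y_0)\ \text{ if }t_0<T,\qquad \min\{U-G,\,U-\Kc U\}(y_0)\ \text{ if }t_0=T,
\]
is non-negative. A bounded usc function $U$ on $\Sbf$ is a \emph{sub-solution} if this number is non-positive at maximum points. A \emph{viscosity solution} is a continuous function on $\Sbf$ with both properties.
\end{Definition}

We assume throughout that
\begin{equation}\label{cont}
\text{$G$ is continuous, and $\Kc$ maps bounded lsc (usc) functions to lsc (usc) functions.}
\end{equation}

\begin{Assumption}\label{a:comp}
If a bounded sub-solution $U$ and a bounded super-solution $V$ satisfy $U\le V$ on $\{t>T\}$, then $U\le V$ on $\Db$.
\end{Assumption}

As this assumption indicates, the values on $\{t>T\}$ are boundary data. Uniqueness is meant among functions equal to $G$ there.

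\begin{Theorem}\label{t:main}
Under Assumption \ref{a:comp}, and in particular under the hypotheses of Proposition \ref{p:comp}, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Kc G\le G$ on $\{t=T\}$;
\item $\vr$ is continuous on $\Zb\x\Mb$ and is the unique bounded viscosity solution of \eqref{pde}--\eqref{pdeT}.
\end{enumerate}
\end{Theorem}

Theorem 3.1 of \cite{BBD} asserts (b) without assuming (a). In that generality, even continuity on $\Zb\x\Mb$ can fail.

\begin{Example}\label{ex}
Take $T=2$, $d=1$, $\mu=\sigma=0$, and let $\Ur,\Er,\Ab$ be singletons. Let $\zr'(t,x)=(t+1,x+1)$ and $g=\arctan x$. Then $\Kc f(t,x)=f(t+1,x+1)$, so \eqref{cont} holds. For large $C$, the function $\Psi=C-t$ satisfies the hypotheses of Proposition \ref{p:comp}, and those of \cite[Proposition 5.1]{BBD}, with $\varrho=\delta=1$. It is optimal to act as often as possible, so
\[
\vr(t,x)=\arctan\big(x+1+\lfloor 2-t\rfloor\big),\qquad t\le2 .
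\]
This function jumps at $t=1$. The gap in \cite[Section 4.3]{BBD} is that the relaxed lower limit at $t=T$ may be reached from $\{t>T\}$, where no impulse is available.
\end{Example}

\begin{Remark}\label{r:range}
The range of $\varpi$ is printed as $[0,T]$ in \cite{BBD}, although the text lets impulses end after $T$ and works on $[0,2T]$. With the smaller range, the theorem is empty. Indeed, suppose $\varpi\le T$. The constant $V=\sup|g|$ is a super-solution, and $U=V+\1_{\Db}$ is a sub-solution because $\Kc U=U$ on $\Db$. So Assumption \ref{a:comp} fails.
\end{Remark}

\section{Superharmonic functions and viscosity properties}\label{s:proof}

Let $\Hc$ be the set of bounded lsc functions $f$ on $\Sbf$ such that
\[
P_hf\le f\ \text{ for all }h\ge0,\qquad \Kc f\le f\ \text{ on }\Db,\qquad f\ge G\ \text{ on }\{t\ge T\}.
\]
We show that, under (a), $\vr$ is the least element of $\Hc$, and we deduce the viscosity properties. Comparison is not used before Section \ref{s:concl}.

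\subsection{Upper bound}

\begin{Lemma}\label{l:os}
Let $f\in\Hc$. Let $\zeta$ be a starting point with time component $\vartheta$, let $\nu$ be $\Fc^m_\vartheta$-measurable with values in $\Mb$, and let $\theta\ge\vartheta$ be a finite $\F^m$-stopping time. Then $\E_m[f(Z^\zeta_\theta,\nu)\,|\,\Fc^m_\vartheta]\le f(\zeta,\nu)$.
\end{Lemma}

\begin{proof}
By \eqref{markov}, $(f(Z^\zeta_{\vartheta+jh},\nu))_{j\ge0}$ is a bounded supermartingale for $(\Fc^m_{\vartheta+jh})_{j\ge 0}$. Stop it at $j=\lceil(\theta-\vartheta)/h\rceil$. Then let $h\to0$, using Fatou's lemma and the lower semicontinuity of $f$.
\end{proof}

\begin{Proposition}\label{p:upper}
Every $f\in\Hc$ satisfies $\vr\le f$.
\end{Proposition}

\begin{proof}
This is clear on $\{t>T\}$. Let $(z,m)\in\Db$ and $\phi\in\Phi^{z,m}$. By \eqref{jump} and $\Kc f\le f$, and then by Lemma \ref{l:os},
\[
\E_m[f(\zeta_i,M_i)]\le\E_m[f(\xi_i,M_{i-1})]\le\E_m[f(\zeta_{i-1},M_{i-1})] .
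\]
Since $\vartheta_N\ge T$, \eqref{gain} gives $J(z,m;\phi)\le\E_m[f(\zeta_N,M_N)]\le f(z,m)$.
\end{proof}

\subsection{Product formula and lower bound}

For a bounded lsc function $f$, set $If:=f\vee\Kc f$ on $\{t<T\}$ and $If:=f$ on $\{t\ge T\}$. Define
\[
w_n:=(P_{T/2^n}I)^{2^n}G .
\]
We use von Neumann's selection theorem in the following form, see \cite[Proposition 7.49 and Lemma 7.27]{BeSh}. If $\Gamma\subset\Db\x\Ab$ is Borel and has a non-empty section over every point of $\Db$, then, for any finite measure on $\Db$, there is a Borel map $\hat a:\Db\to\Ab$ such that $(y,\hat a(y))\in\Gamma$ for almost every $y$.

\begin{Proposition}\label{p:prod}
Assume {\rm(a)}. Then $w_n\uparrow\vr$, and $\vr$ is the least element of $\Hc$.
\end{Proposition}

\begin{proof}
Write $N:=2^n$ and $h:=T/N$. By Proposition \ref{p:upper}, it suffices to show that $w_n$ increases to an element of $\Hc$, and that $w_n\le\vr$.

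\smallskip
\emph{Step 1: the limit belongs to $\Hc$.}
The operators $P_r$ and $I$ are monotone, do not increase the supremum norm, commute with bounded increasing limits, and leave the values on $\{t\ge T\}$ unchanged. They preserve lower semicontinuity: for $P_r$ use Fatou's lemma, and for $I$ use \eqref{cont}, $If\ge f$ and the openness of $\{t<T\}$. Moreover, $(P_{h/2}I)^2\ge P_{h/2}P_{h/2}I=P_hI$. Hence $w_n$ increases to a bounded lsc function $w$, and $w_n=w=G$ on $\{t\ge T\}$.

If two functions agree on $\{t\ge s\}$, with $s\le T$, then their images under $P_hI$ agree on $\{t\ge s-h\}$, because $\varpi(t,\cdot)\ge t$. Apply this $N$ times to $G$ and $P_hIG$, which agree on $\{t\ge T\}$. We get
\begin{equation}\label{fix}
w_n=P_hIw_n .
\end{equation}
In particular $P_hw_n\le w_n$, so that $P_{jh}Iw_n=P_{(j-1)h}w_n\le w_n$ for all $j\ge1$. Letting $n\to\infty$ gives $P_rIw\le w$ whenever $r/T$ is a positive dyadic number. Since $Iw$ is lsc, Fatou's lemma extends this to all $r\ge0$. Thus $P_rw\le w$, and the case $r=0$ gives $\Kc w\le w$ on $\{t<T\}$. On $\{t=T\}$, we have $\Kc w=\Kc G\le G=w$ by (a). Hence $w\in\Hc$.

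\smallskip
\emph{Step 2: $w_n\le\vr$.}
Fix $(z,m)\in\Db$ and $\eps>0$. We build a control recursively. Given $(\zeta_{i-1},M_{i-1})$, look at the system every $h$ units of time and act as soon as it pays. That is, set $Y_j:=(Z^{\zeta_{i-1}}_{s_j},M_{i-1})$ with $s_j:=\vartheta_{i-1}+jh$, and
\[
\tau_i:=\min\{s_j:\ j\ge1,\ s_j<T,\ \Kc w_n(Y_j)>w_n(Y_j)\},\qquad \min\emptyset:=2T+i .
\]
Apply the selection theorem to $\Gamma=\{(y,a):\Kc^aw_n(y)>\Kc w_n(y)-\eps\}$ and to the law of $(\xi_i,M_{i-1})$ on $\{\tau_i\le T\}$. Set $\alpha_i:=\hat a(\xi_i,M_{i-1})$ on this event, and let $\alpha_i$ be a fixed action elsewhere.

The decision $(\tau_i,\alpha_i)$ is a non-anticipating Borel function of $(\zeta_{i-1},M_{i-1})$, which is known at time $\vartheta_{i-1}$, and of the free motion from $\zeta_{i-1}$, which is observed up to $\tau_i$. So we have defined a control $\phi$ satisfying (A2) and (A3). An executed impulse has $ih\le\tau_i<T$, so (A1) holds with our $N$.

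Let $\kappa\le N$ be the first $j\ge1$ such that $s_j\ge\tau_i\wedge T$. Then $Y_\kappa=(\xi_i,M_{i-1})$. By \eqref{markov} and \eqref{fix},
\[
\E_m\big[\1_{\{j<\kappa\}}\big(Iw_n(Y_{j+1})-w_n(Y_j)\big)\big]=0,\qquad j\ge0 .
\]
Since $Iw_n(Y_j)=w_n(Y_j)$ for $1\le j<\kappa$, the sum over $j$ telescopes. This gives the equality in
\[
\E_m[w_n(\zeta_{i-1},M_{i-1})]=\E_m[Iw_n(\xi_i,M_{i-1})]\le\E_m[w_n(\zeta_i,M_i)]+\eps .
\]
The inequality follows from \eqref{jump} and the choice of $\alpha_i$, because $Iw_n(Y_\kappa)$ equals $\Kc w_n(Y_\kappa)$ if $\tau_i\le T$, and $w_n(Y_\kappa)$ otherwise. Summing over $i\le N$ and using \eqref{gain}, we obtain
\[
w_n(z,m)\le\E_m[w_n(\zeta_N,M_N)]+N\eps=J(z,m;\phi)+N\eps\le\vr(z,m)+N\eps .
\]
It remains to let $\eps\to0$.
\end{proof}

\subsection{Super- and sub-solution properties}

Let $\vr^*$ be the usc envelope of $\vr$ on $\Sbf$.

\begin{Proposition}\label{p:visc}
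Assume {\rm(a)}. Then $\vr$ is a super-solution and $\vr^*$ is a sub-solution.
\end{Proposition}

\begin{proof}
\emph{Step 1: super-solution.}
Since $\vr\in\Hc$, we only have to check that $\Lc\vp(y_0)\le0$ when $\vr-\vp$ is minimal at $y_0=(z_0,m_0)$ with $t_0<T$. For $0<h<T-t_0$, let $\theta$ be the minimum of $t_0+h$ and the exit time of $Z^{z_0}$ from the unit ball around $z_0$. By It\^o's formula and Lemma \ref{l:os},
\[
\E\int_{t_0}^{\theta}\Lc\vp(Z^{z_0}_s,m_0)\,ds=\E[\vp(Z^{z_0}_\theta,m_0)]-\vp(y_0)\le\E[\vr(Z^{z_0}_\theta,m_0)]-\vr(y_0)\le0 .
\]
Divide by $h$ and let $h\to0$.

\smallskip
\emph{Step 2: sub-solution.}
Suppose that $\vp\ge\vr^*$ on $\Db$, with equality at a point $y_0$ where the sub-solution inequality fails. Then $\vp(y_0)>\Kc\vr^*(y_0)$. If $t_0<T$, we also have $\Lc\vp(y_0)<0$. If $t_0=T$, we have $\vp(y_0)>G(y_0)$, and we obtain $\Lc\vp(y_0)<0$ by adding a large multiple of $T-t$ to $\vp$. Now add $\rho(y):=|z-z_0|^4+\dM(m,m_0)$ to $\vp$. For small $\eta>0$ and $B:=\{y\in\Db:\rho(y)<\eta\}$, \eqref{cont} gives
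\begin{equation}\label{bump}
\begin{gathered}
\Lc\vp\le0\ \text{ and }\ \vp-\eta\ge\Kc\vr^*\ \text{ on }B,\\
\vp-\eta\ge G\ \text{ on }B\cap\{t=T\},\qquad \vp-\eta\ge\vr\ \text{ on }\Db\setminus B .
\end{gathered}
\end{equation}
Set $f:=\vr\wedge(\vp-\eta)$ on $\Db$ and $f:=\vr$ elsewhere. We claim that $f\in\Hc$.

The function $f$ is bounded and lsc, $f\le\vr$, and $f=\vr$ outside $B$. By \eqref{bump}, $\Kc f\le\Kc\vr\le f$ on $\Db$, and $f\ge G$ on $\{t\ge T\}$. Also $P_hf\le P_h\vr\le\vr$. It remains to show that $P_hf(y)\le\vp(y)-\eta$ for $y=(z,m)\in B$. As the free motion stops at $T$, we may assume $t+h\le T$. Let $Y:=(Z^z,m)$, and let $\theta$ be the minimum of $t+h$ and the exit time of $Y$ from $B$. On $\{\theta<t+h\}$ we have $Y_\theta\in\Db\setminus B$, so $f\le\vr$ and Lemma \ref{l:os} give
\[
\E_m[f(Y_{t+h})\,|\,\Fc^m_\theta]\le\vr(Y_\theta)\le\vp(Y_\theta)-\eta .
\]
On $\{\theta=t+h\}$ we have $f(Y_{t+h})\le\vp(Y_\theta)-\eta$ by definition. By It\^o's formula, $P_hf(y)\le\E_m[\vp(Y_\theta)]-\eta\le\vp(y)-\eta$. The claim is proved.

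Since $\vr$ is the least element of $\Hc$, we get $\vr\le\vp-\eta$ on $\Db$. Outside $\Db$ we have $\vr=G$, and $G(y_0)\le\vp(y_0)-\eta$ if $t_0=T$. Hence $\vr^*(y_0)\le\vp(y_0)-\eta$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}\label{s:concl}

Assume (a). We have $\vr^*=G=\vr$ on $\{t>T\}$, so Proposition \ref{p:visc} and Assumption \ref{a:comp} give $\vr^*\le\vr$. Since $\vr$ is lsc, it is continuous on $\Sbf$, and it is a viscosity solution. Uniqueness follows from Assumption \ref{a:comp}.

Conversely, assume (b). Being a viscosity solution, $\vr$ is continuous on $\Sbf$, so $\vr=G$ on $\{t\ge T\}$. By Lemma \ref{l:def}(i) below, $G=\vr\ge\Kc\vr=\Kc G$ on $\{t=T\}$. \qed

\begin{Remark}
One may prefer to let solutions jump across $t=T$. To do so, read (semi)continuity on $\Db$ and on $\{t>T\}$ separately, in Definition \ref{d:visc}, \eqref{cont} and Assumption \ref{a:comp}. Set $H:=G\vee\Kc G$ on $\Db$ and $H:=G$ elsewhere. At most one impulse can start at $T$, so $\vr=H$ on $\{t\ge T\}$. Theorem \ref{t:main} then holds with (a) replaced by $\Kc H\le H$ on $\{t=T\}$, which is automatic if $\varpi(T,\cdot)>T$.

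Necessity follows again from $\vr\ge\Kc\vr$. For sufficiency, only Proposition \ref{p:prod} changes. Start the product formula from $H$ instead of $G$. Step 1 is the same, and Step 2 gives $w_n(z,m)\le\E_m[H(\zeta_N,M_N)]+N\eps$. On the event where $\vartheta_N=T$ and $\Kc G>G$ at $(\zeta_N,M_N)$, replace the first void impulse by an impulse at $T$ that is $\eps$-optimal for $\Kc G$. This is admissible, since all earlier impulses start before $T$. By \eqref{jump} and \eqref{gain}, the new control earns at least $\E_m[H(\zeta_N,M_N)]-\eps$.
\end{Remark}

\section{A criterion for comparison}\label{s:comp}

The hypotheses below are those of \cite[Proposition 5.1]{BBD}, without their condition (iv), which is not needed. As in \cite{BBD,Bou}, we perturb by a strict super-solution and double the variables. We first dispose of the non-local term, so that the doubling concerns a linear equation with a fixed prior.

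\begin{Proposition}\label{p:comp}
Suppose that there are $\varrho,\delta>0$ and a continuous function $\Psi$ on $[0,2T]\x\R^d\x\Mb$, bounded from below, such that $\Psi(\cdot,m)\in C^{1,2}([0,T)\x\R^d)$ for all $m$, and
\[
\Lc\Psi\le\varrho\Psi\ \text{ on }\{t<T\},\qquad \Kc\Psi\le\Psi-\delta\ \text{ on }\Db .
\]
Then Assumption \ref{a:comp} holds.
\end{Proposition}

We begin with some consequences of Definition \ref{d:visc} and \eqref{cont} that do not involve $\Psi$.

\begin{Lemma}\label{l:def}
Let $U$ be a bounded sub-solution and $V$ a bounded super-solution.
\begin{enumerate}[\rm(i)]
\item We have $V\ge\Kc V$ on $\Db$. On $\{t=T\}$, we have $V\ge G$ and $U\le G\vee\Kc U$.
\item Let $y_0=(z_0,m_0)$ with $t_0<T$, and let $\vp$ be $C^{1,2}$ near $z_0$ in $\Zb$. If $V(\cdot,m_0)-\vp$ has a local minimum at $z_0$, then $\Lc\vp(z_0)\le0$. If $U(\cdot,m_0)-\vp$ has a local maximum at $z_0$ and $U(y_0)>\Kc U(y_0)$, then $\Lc\vp(z_0)\ge0$.
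\end{enumerate}
\end{Lemma}

\begin{proof}
Since $U$ and $V$ are bounded, a cut-off allows local extrema and local test functions in Definition \ref{d:visc}. We take extrema over a small compact neighbourhood of $y_0$ in $\Db$.

(i) Fix $y_0\in\Db$ and let $p_n:=n|z-z_0|^2+n\dM(m,m_0)+C_n(T-t)$. Take $C_n=0$ if $t_0<T$. If $t_0=T$, take $C_n\ge 0$ so large that $\Lc p_n<0$ on the neighbourhood. Minimum points $y_n$ of $V+p_n$ tend to $y_0$, so $V(y_0)\ge V(y_n)\ge\Kc V(y_n)$ for large $n$. If $t_0=T$, the sign of $\Lc p_n$ forces $t_n=T$, whence also $V(y_0)\ge G(y_n)$. In that case maximum points $y'_n$ of $U-p_n$ tend to $y_0$ as well, and the sign of $\Lc p_n$ gives $U(y_0)\le U(y'_n)\le(G\vee\Kc U)(y'_n)$. Let $n\to\infty$ and use \eqref{cont}.

(ii) Adding $|z-z_0|^4$ to $\vp$ makes the maximum strict. Maximum points $y_n$ of $U(z,m)-\vp(z)-n\dM(m,m_0)$ then satisfy $y_n\to y_0$ and $U(y_n)\to U(y_0)$. Since $\Kc U$ is usc, $U(y_n)>\Kc U(y_n)$ for large $n$, and so $\Lc\vp(z_n)\ge0$. Let $n\to\infty$. The argument for $V$ is symmetric.
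\end{proof}

We recall the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Let $O\subset\R^{k}$ be locally compact, let $u_1$ and $-u_2$ be usc on $O$, and let $\pi$ be $C^2$. Suppose that $u_1(z)-u_2(z')-\pi(z,z')$ is maximal over $O^2$ at $(\hat z,\hat z')$. Then, for each $\gamma>0$, there are symmetric matrices $\mathbf X,\mathbf Y$ such that
\[
(D_z\pi,\mathbf X)\in\bar J^{2,+}_Ou_1(\hat z),\quad(-D_{z'}\pi,\mathbf Y)\in\bar J^{2,-}_Ou_2(\hat z'),\quad {\rm diag}(\mathbf X,-\mathbf Y)\le D^2\pi+\gamma(D^2\pi)^2 .
\]
Here $\bar J^{2,\pm}_O$ are the closed semijets, and the derivatives of $\pi$ are taken at $(\hat z,\hat z')$.

\begin{proof}[Proof of Proposition \ref{p:comp}]
\emph{Step 1: the non-local term.}
Adding a positive constant, we may assume $\Psi\ge0$. Set $\psi:=\delta^{-1}e^{\varrho(T-t)}\Psi$. Then $\Lc\psi\le0$ on $\{t<T\}$ and, because $\varpi(t,\cdot)\ge t$, $\Kc\psi\le\psi-1$ on $\Db$. Set also $\chi:=e^{-\beta t}(1+|x|^2)$, with $\beta$ so large that $\Lc\chi<0$ on $\Zb$.

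Let $U,V$ be as in Assumption \ref{a:comp}, and suppose that $U>V$ somewhere. Then $c:=\sup_{\Db}(U-V-\lambda\psi)>0$ for some $\lambda>0$. The inequality $U\le V+\lambda\psi+c$ also holds on $\{T<t\le2T\}$, so
\begin{equation}\label{nonlocal}
\Kc U\le\Kc V+\lambda\psi+c-\lambda\quad\text{on }\Db .
\end{equation}
Since $(c-\lambda)^+<c$, we can choose $m\in\Mb$ and $\eps>0$ such that
\[
\sup_{\Zb}\,(U-V-\lambda\psi-\eps\chi)(\cdot,m)>(c-\lambda)^+ .
\]
From now on $m$ is fixed and omitted. The supremum is attained at some $\bar z=(\bar t,\bar x)$, as $\chi$ is coercive. At this point $U>V$ and, by \eqref{nonlocal} and Lemma \ref{l:def}(i), $U-\Kc U>V-\Kc V\ge0$. If $\bar t=T$, the same lemma would give $U\le G\le V$ at $\bar z$. Hence $\bar t<T$.

\smallskip
\emph{Step 2: the linear equation.}
Set $f:=\lambda\psi+\eps\chi+|z-\bar z|^4$. Then $U-f-V$ has a strict maximum at $\bar z$, and $\Lc f(\bar z)<0$. Let $O\subset[0,T)\x\R^d$ be a compact box that is a neighbourhood of $\bar z$ in $\Zb$. For $k_n\ge n$, let $(z_n,z'_n)$ maximize over $O^2$
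\[
(U-f)(z)-V(z')-\pi_n(z,z'),\qquad \pi_n:=\tfrac n2|x-x'|^2+\tfrac{k_n}2|t-t'|^2 .
\]
The numbers $\pi_n(z_n,z'_n)$ are bounded independently of $n$ and $k_n$. By uniform continuity on $O$, we can therefore take $k_n$ so large that
\begin{equation}\label{coef}
|\mu(z_n)-\mu(z'_n)|+|\sigma(z_n)-\sigma(z'_n)|\le C|x_n-x'_n|+1/n ,
\end{equation}
where $C$ comes from the Lipschitz condition. Compare the value at $(z_n,z'_n)$ with the value at $(\bar z,\bar z)$. Semicontinuity and strictness of the maximum give $z_n,z'_n\to\bar z$, $\pi_n(z_n,z'_n)\to0$ and $U(z_n)\to U(\bar z)$. In particular, $U(z_n)>\Kc U(z_n)$ for large $n$.

Apply the Crandall--Ishii lemma to $U-f$ and $V$, with $\gamma=1/n$. Both jets have first-order part $(b,p):=(k_n(t_n-t'_n),\,n(x_n-x'_n))$. The spatial blocks $X,Y$ of $\mathbf X,\mathbf Y$ satisfy $\langle Xe,e\rangle-\langle Ye',e'\rangle\le3n|e-e'|^2$ for all $e,e'\in\R^d$. Lemma \ref{l:def}(ii) extends to closed semijets, since $\Kc U$ is usc, and gives
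\[
\Lc f(z_n)+b+\langle\mu(z_n),p\rangle+\tfrac12{\rm Tr}[\sigma\sigma^\top(z_n)X]\ \ge\ 0\ \ge\ b+\langle\mu(z'_n),p\rangle+\tfrac12{\rm Tr}[\sigma\sigma^\top(z'_n)Y] .
\]
Therefore
\[
-\Lc f(z_n)\le n|x_n-x'_n|\,|\mu(z_n)-\mu(z'_n)|+\tfrac{3n}2|\sigma(z_n)-\sigma(z'_n)|^2 .
\]
The right-hand side tends to $0$, by \eqref{coef} and $n|x_n-x'_n|^2\to0$. This contradicts $\Lc f(\bar z)<0$.
\end{proof}

\end{document}
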